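\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A connection between HH4 and soliton equations with sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao and Conte identified the travelling waves of the Korteweg-de Vries
equation with one source with a cubic H\'enon-Heiles system. They conjectured
that the quartic cases 1:6:1, 1:6:8 and 1:12:16 also come from partial
differential equations with sources. We prove this conjecture. The Painlev\'e
test first excludes the most direct candidates. We then give two explicit
systems for each case, both with a Lax pair. One is a KdV or modified KdV
equation whose source evolves in time. In the other, the source obeys linear
ordinary differential equations. The travelling waves of all six systems solve
the Hamilton equations, and they provide all the solutions, with arbitrary
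coefficients of the linear and inverse square terms in the potential.
\end{abstract}

\noindent \textit{Keywords}: soliton equations with sources, quartic
H\'enon-Heiles, Lax pair, Painlev\'e test.
\medskip

\noindent \textit{AMS MSC 2020}: 37K10, 37J35, 35Q53.

\section{Introduction}

A soliton equation often stays integrable when it is driven by products of
solutions of its own linear problem, called sources \cite{Melnikov}. The basic
example is the Korteweg-de Vries (KdV) equation with one source,
\begin{equation}
u_t+(u_{xx}-3u^2-vw)_x=0,\qquad v_{xx}=(u-\mu)v,\qquad w_{xx}=(u-\mu)w .
\label{KdVS}
\end{equation}
Zhao and Conte \cite{ZC} showed that the travelling waves of this system,
completed by a term of Ermakov-Pinney type, obey one of the three integrable
cubic H\'enon-Heiles systems (HH3).

After a complex rescaling of $Q_1,Q_2$, the quartic H\'enon-Heiles Hamiltonian
(HH4) is
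\[
H=\frac{P_1^2+P_2^2+\Omega_1Q_1^2+\Omega_2Q_2^2}{2}
-\frac{k_1Q_1^4+6Q_1^2Q_2^2+k_2Q_2^4}{4}
+\frac{\alpha}{2Q_1^2}+\frac{\beta}{2Q_2^2}-\gamma Q_1 ,
\]
and its equations of motion are
\begin{equation}
\left\{
\begin{array}{ll}
Q_1''=b_1Q_1+\alpha Q_1^{-3}+\gamma,\quad & b_1=k_1Q_1^2+3Q_2^2-\Omega_1,\\[2pt]
Q_2''=b_2Q_2+\beta Q_2^{-3}, & b_2=3Q_1^2+k_2Q_2^2-\Omega_2 .
\end{array}\right.
\label{HH}
\end{equation}
Besides 1:2:1, the classical integrable cases are \cite{RDG,GDR,CMV}
\begin{equation}
\begin{array}{llll}
\hbox{1:6:1}, & (k_1,k_2)=(1,1), & \Omega_1=\Omega_2, & \gamma=0,\\
\hbox{1:6:8}, & (k_1,k_2)=(8,1), & \Omega_1=4\Omega_2, & \alpha=0,\\
\hbox{1:12:16}, & (k_1,k_2)=(8,\tfrac12), & \Omega_1=4\Omega_2, & \gamma=0 .
\end{array}
\label{cases}
\end{equation}

Baker, Enolskii and Fordy \cite{BEF,Baker}, extending the work of Fordy on HH3
\cite{Fordy}, obtained these three cases from coupled KdV systems with
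differential Lax operators of order four or five. Conte, Musette and Verhoeven
used those systems to integrate (\ref{HH}) \cite{CMV}. The conclusion of
\cite{ZC} conjectures that there are also three systems made of a partial
differential equation (PDE) and a source, whose reduction $\xi=x-ct$ is
identical to (\ref{HH}) in the cases (\ref{cases}). It credits
\cite[Eq.~(A.24)]{Handbook} with a preliminary step for the first two. We know
of no later solution.

The word ``source'' has two meanings in the literature. A source may obey the
time part of the Lax pair, as in the constrained Kadomtsev-Petviashvili (KP)
hierarchies \cite{KSS,Loris}, or the space part, as in (\ref{KdVS}). We settle
the conjecture with either meaning.

\medskip\noindent
\textit{For each case (\ref{cases}) and each type of source, there is an
explicit PDE system with source which has a Lax pair and the following two
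properties. Every travelling wave gives a solution of (\ref{HH}). Every
solution of (\ref{HH}), for all values of the three free parameters, is given
by a travelling wave.}
\medskip

All functions are complex analytic and all statements are local. A travelling
wave is a solution in which every unknown depends only on $\xi$, and a prime
denotes $\mathrm{d}/\mathrm{d}\xi$. A coordinate $Q_j$ defined through its
square is considered away from its zeros.

In section \ref{secPT}, the Painlev\'e test rules out the direct imitations of
(\ref{KdVS}). Section \ref{secLax} introduces the three systems whose sources
evolve in time, with their Lax pairs, and section \ref{secLink} computes their
reductions. Section \ref{secODE} treats the sources which obey ordinary
differential equations (ODEs).

\section{The Painlev\'e test}
\label{secPT}

Let $\partial=\partial_x$ and
\[
J_b=\partial^3-4b\,\partial-2b_x .
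\]
For $X=Q^2\neq0$, one has
\[
G\equiv Q^3(Q''-bQ)=\tfrac12XX''-\tfrac14X'^2-bX^2,\qquad G'=\tfrac12X\,J_bX .
\]
Hence the equivalence, which is also the basis of \cite{Fordy,BEF},
\begin{equation}
J_b(Q^2)=0\quad\Longleftrightarrow\quad
Q''=bQ+GQ^{-3}\ \hbox{ for some constant } G .
\label{Ermakov}
\end{equation}
We also recall that the kernel of $J_b$ consists of the quadratic forms in two
independent solutions of $v''=bv$. Over $\mathbb{C}$, each such form is a
product of two solutions.

The obvious way to imitate (\ref{KdVS}) is to couple
\begin{equation}
\hbox{(i)}\ \ u_t+\bigl(u_{xx}+\mathcal F(u,W)\bigr)_x=0
\qquad\hbox{or}\qquad
\hbox{(ii)}\ \ u_t=J_u(u+kW)
\label{naive}
\end{equation}
to the equations $v_{xx}=\mathcal G(u,W)v$, $w_{xx}=\mathcal G(u,W)w$, with
$W=vw$. One coordinate is then a multiple of $W^{1/2}$. The other is a multiple
of $u$ in (i). In (ii) it is a multiple of $(u+kW-c/2)^{1/2}$, because the
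reduced equation reads $J_u(u+kW-c/2)=0$.

Assume that for one speed the reduced equations are those of a case
(\ref{cases}), and let $c$ vary. The coefficients $k_1,k_2$ do not change, and
the source equations do not contain $c$.

In (i), exactly one of $\Omega_1,\Omega_2$ therefore moves. In (ii), if $u=b_1$,
then $\Omega_1=-c/2$ and $b_2=\mathcal G(u,W)$. Eliminating $Q_1^2$ between
$b_1$ and $b_2$ shows that $3\Omega_1/k_1-\Omega_2$ stays constant, so that
$\mathrm{d}\Omega_1/\mathrm{d}\Omega_2=k_1/3$. If $u=b_2$, this slope is
$3/k_2$. The possible slopes in the three cases are
\[
\tfrac13\hbox{ or }3,\qquad \tfrac83\hbox{ or }3,\qquad \tfrac83\hbox{ or }6 .
\]
For these values of $(k_1,k_2)$, the Painlev\'e test requires the relations
between $\Omega_1$ and $\Omega_2$ listed in (\ref{cases})
(see \cite[Eq.~(9)]{CMV}), whose slopes are $1,4,4$. Therefore, if a system
(\ref{naive}) reduces in this way to a case (\ref{cases}), its reductions with
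the other speeds fail the test.

We shall avoid this obstruction in two ways. A time derivative in the source
equation lets $c$ enter both frequencies. Removing the term $u_{xxx}$ lets it
enter neither.

\section{Three systems with source and their Lax pairs}
\label{secLax}

Denote by a dot the standard bilinear product, and by
$\langle\Phi,y\rangle=\Phi_1y_2-\Phi_2y_1$ the skew product of $\mathbb{C}^2$.
The first system is KdV driven by a unit vector,
\begin{equation}
\left\{
\begin{array}{l}
u_t=J_u\bigl(u+\tfrac32W\bigr),\qquad W=\Phi_x\cdot\Phi_x,\\[3pt]
\Phi_t=\Phi_{xxx}-3(u+W)\Phi_x+\tfrac32W_x\Phi,\qquad
\Phi\in\mathbb{C}^3,\quad \Phi\cdot\Phi=1 .
\end{array}\right.
\tag{A}
\end{equation}
In the two others, $\Phi=(v,w)$ and the source term is the Wronskian
$W=\langle\Phi,\Phi_x\rangle=vw_x-wv_x$. They are the modified KdV equation
with source,
\begin{equation}
\left\{
\begin{array}{l}
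u_t=(u_{xx}-2u^3-3uW)_x,\\[3pt]
\Phi_t=\Phi_{xxx}-3(u^2+W)\Phi_x-3uu_x\Phi,
\end{array}\right.
\tag{B}
\end{equation}
and the KdV equation with source,
\begin{equation}
\left\{
\begin{array}{l}
u_t=\tfrac14J_u(u+3W),\\[3pt]
\Phi_t=\Phi_{xxx}-\tfrac32(u+W)\Phi_x-\tfrac34(u-W)_x\Phi .
\end{array}\right.
\tag{C}
\end{equation}
Note that $J_uu=u_{xxx}-6uu_x$. Similar couplings, with $W$ replaced by the
product of an anticommuting field and its derivative, occur in super KdV
equations \cite{Kupershmidt,GengWu}. In particular, (C) is a commuting
counterpart of the equation of Geng and Wu.

Write each source equation as $\Phi_t=B\Phi$, with
$B=\partial^3+p\,\partial+q$. The coefficients satisfy
\begin{equation}
\begin{array}{ll}
p_x+2q+3u_x=0 & \hbox{in (A), (C)},\\
2q-p_x=3W_x & \hbox{in (B), (C)}.
\end{array}
\label{pq}
\end{equation}
In (A), differentiating $\Phi\cdot\Phi=1$ gives $\Phi\cdot\Phi_x=0$,
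$\Phi\cdot\Phi_{xx}=-W$ and $\Phi\cdot\Phi_{xxx}=-\frac32W_x$. Thus
$\Phi\cdot B\Phi=0$, and the evolution is compatible with the constraint.

Define
\[
\tilde B=\partial^3+p\,\partial+p_x-q,\qquad
\{f,g\}=fg_{xx}-f_xg_x+f_{xx}g+pfg .
\]
The bracket is symmetric and obeys the Lagrange identity
\begin{equation}
\{f,g\}_x=g\,Bf+f\,\tilde Bg .
\label{Lagrange}
\end{equation}
The linear problems involve scalars $\chi,\eta,\theta$, a vector $y$ and the
spectral parameter $\lambda\ne0$. Their space part is
\begin{equation}
\begin{array}{llll}
\hbox{(A)} & \chi_{xx}-u\chi=\eta, & y_x=\eta\Phi, & \lambda\chi=\Phi\cdot y,\\
\hbox{(B)} & \chi_x-u\theta=\eta,\ \ \theta_x=u\chi, & y_x=\eta\Phi, &
 \lambda\chi=\eta+\langle\Phi,y\rangle,\\
\hbox{(C)} & \chi_{xx}-u\chi=\eta, & y_x=\eta\Phi, &
 \lambda\chi=\eta+\langle\Phi,y\rangle,
\end{array}
\label{Laxx}
\end{equation}
and their time part is
\begin{equation}
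\chi_t=B\chi,\qquad y_t=\{\Phi,\eta\},\qquad\hbox{and in (B)}\quad
\theta_t=\{u,\chi\}.
\label{Laxt}
\end{equation}
The Lax operator is thus a product of two factors, as for the Hirota-Satsuma
system \cite{DoddFordy}, but one factor is now built from the source.

In (A), the last equation of (\ref{Laxx}) implies
$\eta=\lambda\chi_x-\Phi_x\cdot y$. After elimination of $\eta$, each linear
problem takes the form $\Psi_x=L\Psi$, $\Psi_t=M\Psi$ with $4\times4$ matrices,
where
\[
\hbox{(A)}\ \Psi=(\chi_x,y),\qquad
\hbox{(B)}\ \Psi=(\chi,\theta,y),\qquad
\hbox{(C)}\ \Psi=(\chi,\chi_x,y).
\]

Let us prove that the vanishing of $Z=L_t-M_x+[L,M]$ is equivalent to the
system. Take arbitrary fields $u,\Phi$, with $\Phi\cdot\Phi=1$ in (A). Call $E$
the difference of the two sides of the equation for $u$, and put
$F=\Phi_t-B\Phi$. For any solution of (\ref{Laxx}), set
\[
\hat\chi=\chi_t-B\chi,\quad \hat\eta=\eta_t-\tilde B\eta,\quad
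\hat y=y_t-\{\Phi,\eta\},\quad \hat\theta=\theta_t-\{u,\chi\}.
\]
By (\ref{Lagrange}), in all three cases,
\begin{equation}
\hat y_x=\hat\eta\,\Phi+\eta F .
\label{d0}
\end{equation}

In (A) and (C), the first relation (\ref{pq}) cancels the terms in $\partial^2$
and $\partial$ of $\tilde B(\partial^2-u)-(\partial^2-u)B$. What remains is
multiplication by $\frac12J_u(u+p)$. Since $E=u_t+\frac12J_u(u+p)$, we obtain
\begin{equation}
\hat\chi_{xx}-u\hat\chi=\hat\eta+E\chi .
\label{d1}
\end{equation}

In (B), one has $E=u_t-\tilde Bu$ and
\begin{align*}
(B\chi)_x-\tilde B\chi_x&=2q\chi_x+q_x\chi,\\
\tilde B(u\theta)-u\{u,\chi\}&=\theta\,\tilde Bu+6uu_x\chi_x+3(uu_x)_x\chi .
\end{align*}
The terms in $\chi,\chi_x$ cancel in the sum because $q=-3uu_x$. Together with
(\ref{Lagrange}), this gives
\begin{equation}
\hat\chi_x-u\hat\theta=\hat\eta+E\theta,\qquad
\hat\theta_x=u\hat\chi+E\chi .
\label{d2}
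\end{equation}

Finally, three differentiations using $y_x=\eta\Phi$ give
\[
\begin{array}{ll}
B(\Phi\cdot y)=(B\Phi)\cdot y+\Phi\cdot\{\Phi,\eta\} & \hbox{in (A)},\\[2pt]
B\langle\Phi,y\rangle=\langle B\Phi,y\rangle+\langle\Phi,\{\Phi,\eta\}\rangle
-3W_x\eta\quad & \hbox{in (B), (C)}.
\end{array}
\]
In (B) and (C), the second relation (\ref{pq}) reads $B-\tilde B=3W_x$.
Applying $\partial_t-B$ to the last equation of (\ref{Laxx}) therefore yields
\begin{equation}
\hbox{(A)}\ \ \lambda\hat\chi=\Phi\cdot\hat y+F\cdot y,\qquad
\hbox{(B), (C)}\ \ \lambda\hat\chi=\hat\eta+\langle\Phi,\hat y\rangle
+\langle F,y\rangle .
\label{d3}
\end{equation}
In (A), since $\Phi\cdot F=0$, the derivative of this relation is
$\lambda\hat\chi_x-\Phi_x\cdot\hat y=\hat\eta+F_x\cdot y$.

Now $Z\Psi=(\partial-L)(\Psi_t-M\Psi)$, and (\ref{d0})--(\ref{d3}) give
\[
Z\Psi=\left\{
\begin{array}{ll}
\bigl(E\chi+\lambda^{-1}uF\cdot y-F_x\cdot y,\ \ \eta F-(F_x\cdot y)\Phi\bigr)
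 & \hbox{in (A)},\\[3pt]
\bigl(E\theta-\langle F,y\rangle,\ \ E\chi,\ \ \eta F-\langle F,y\rangle\Phi\bigr)
 & \hbox{in (B)},\\[3pt]
\bigl(0,\ \ E\chi-\langle F,y\rangle,\ \ \eta F-\langle F,y\rangle\Phi\bigr)
 & \hbox{in (C)}.
\end{array}\right.
\]
The value of $\Psi$ at a point is arbitrary. If $Z=0$, the choice $y=0$,
$\eta\neq0$ shows that $F=0$, and then $E=0$. The converse is evident.
Therefore (\ref{Laxx})--(\ref{Laxt}) is a Lax pair for each of (A), (B), (C).

The parameter $\lambda$ is essential. At the solution $u=0$,
$\Phi=\hbox{constant}$ (zero in (B) and (C)), the matrix $L$ is constant and has
the eigenvalue $\lambda$ or $\lambda^{1/2}$. A gauge matrix depending on
$\lambda$, the fields and their derivatives, and regular at this solution, is
constant there and cannot change this eigenvalue.

\section{Link with the quartic H\'enon-Heiles}
\label{secLink}

For a travelling wave, the source equation becomes
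\begin{equation}
\Phi'''+P\Phi'+q\Phi=0,\qquad P=p+c .
\label{source}
\end{equation}
We first show that it amounts to one equation $J_bW=0$ for the source term.

In (B) and (C), put $N=\langle\Phi',\Phi''\rangle$. Then (\ref{source}) gives
$W''=N-PW$ and $N'=qW$, hence
\begin{equation}
W'''+(PW)'-qW=0 .
\label{Wlin}
\end{equation}
Since $2q=P'+3W'$, this is
\begin{equation}
J_bW=0,\qquad b=\tfrac14(W-P).
\label{bBC}
\end{equation}
Conversely, let $u$ and $W\neq0$ be functions satisfying (\ref{bBC}), and define
$P,q$ from them. Solve the linear equation (\ref{source}) with the values
\[
\Phi=(1,0),\qquad \Phi'=(0,W),\qquad \Phi''=(-P-W''/W,\ W')
\]
at one point. The Wronskian of $\Phi$ obeys the linear equation (\ref{Wlin})
and has the same three initial values as $W$, so it equals $W$.

In (A), the products $g_{ij}=\Phi^{(i)}\cdot\Phi^{(j)}$, $0\le i,j\le2$, of any
solution of (\ref{source}) obey the linear system
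\begin{equation}
\begin{array}{lll}
g_{00}'=2g_{01}, & g_{01}'=g_{11}+g_{02}, & g_{02}'=g_{12}-Pg_{01}-qg_{00},\\
g_{11}'=2g_{12}, & g_{12}'=g_{22}-Pg_{11}-qg_{01},\ & g_{22}'=-2Pg_{12}-2qg_{02}.
\end{array}
\label{Gram}
\end{equation}
For $g_{00}=1$, $g_{11}=W$, $q=\frac32W'$, the first five equations are
equivalent to
\begin{equation}
g_{01}=0,\quad g_{02}=-W,\quad g_{12}=\tfrac12W',\quad g_{22}=\tfrac12W''+PW .
\label{gvalues}
\end{equation}
The sixth becomes $W'''+4PW'+2P'W-6WW'=0$, that is
\begin{equation}
J_bW=0,\qquad b=W-P .
\label{bA}
\end{equation}
Conversely, if (\ref{bA}) holds, these values of $g_{ij}$ solve (\ref{Gram}).
Every complex symmetric $3\times3$ matrix is the Gram matrix of three vectors of
$\mathbb{C}^3$. We may thus choose $\Phi,\Phi',\Phi''$ at one point with the
products $g_{ij}$, and solve (\ref{source}). By uniqueness for (\ref{Gram}),
$\Phi\cdot\Phi=1$ and $\Phi'\cdot\Phi'=W$ everywhere.

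It remains to add the equation for $u$, in which we use $J_u1=-2u'$.

For (A), it reads $J_u(u+\frac32W-\frac c2)=0$. Define
\begin{equation}
Q_1^2=u+\tfrac32W-\tfrac c2,\qquad Q_2^2=-\tfrac12W .
\label{idA}
\end{equation}
Then
\[
u=Q_1^2+3Q_2^2+\tfrac c2,\qquad b=3u+4W-c=3Q_1^2+Q_2^2+\tfrac c2 .
\]
By (\ref{Ermakov}), the two equations $J_u(Q_1^2)=0$ and $J_b(Q_2^2)=0$ are the
case 1:6:1, with $\Omega_1=\Omega_2=-c/2$. The constants of integration are
$\alpha$ and $\beta$.

For (B), it integrates once to $u''=2u^3+3uW-cu+2\gamma$. Define
\begin{equation}
Q_1=\tfrac12u,\qquad Q_2^2=W .
\label{idB}
\end{equation}
Then
\[
Q_1''=(8Q_1^2+3Q_2^2-c)Q_1+\gamma,\qquad b=3Q_1^2+Q_2^2-\tfrac c4 .
\]
This is the case 1:6:8, with $\Omega_1=4\Omega_2=c$. The constants of
integration are $\gamma$ and $\beta$.

For (C), it reads $J_u(u+3W-2c)=0$. Define
\begin{equation}
Q_1^2=\tfrac18(u+3W-2c),\qquad Q_2^2=-W .
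\label{idC}
\end{equation}
Then
\[
u=8Q_1^2+3Q_2^2+2c,\qquad
b=\tfrac38u+\tfrac58W-\tfrac c4=3Q_1^2+\tfrac12Q_2^2+\tfrac c2 .
\]
This is the case 1:12:16, with $\Omega_1=4\Omega_2=-2c$. The constants of
integration are $\alpha$ and $\beta$.

The relations (\ref{idA})--(\ref{idC}) can be solved for $u,W$, and we have seen
that $\Phi$ can then be reconstructed. Therefore the travelling wave reductions
of (A), (B), (C) are respectively the cases 1:6:1, 1:6:8, 1:12:16, with no
restriction on the parameters or on the solution.

\textit{Remark}.
The four other classical cases come from known systems with sources. The cubic
case associated with the fifth order KdV equation is the one in \cite{ZC}. The
case 1:2:1 is the Garnier system, obtained from $u_t=(v_1w_1+v_2w_2)_x$ with two
Schr\"odinger sources \cite{AR}. For the last two, consider the constrained CKP
system \cite{Loris}
\[
u_t=\tfrac14J_uu+3W_x,\quad
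\Phi_t=\Phi_{xxx}-\tfrac32u\Phi_x-\tfrac34u_x\Phi,\quad
W=\langle\Phi,\Phi_x\rangle,
\]
and the system
\[
u_t=(u_{xx}-3u^2-3W)_x,\quad \Phi_t=\Phi_{xxx}-6u\Phi_x,\quad
\Phi=(v,w),\quad W=v_xw_x,
\]
which is a potential form of the matrix KdV equation \cite{WK} for
$\left(\begin{smallmatrix}u&v_x\\w_x&u\end{smallmatrix}\right)$. Their
reductions are, using (\ref{Wlin}) for the first,
\[
\begin{array}{ll}
u''=3u^2-4cu-12W+\hbox{constant},\quad & J_bW=0,\quad b=\tfrac38u-\tfrac c4,\\[2pt]
u''=3u^2-cu+3W+\hbox{constant}, & J_bW=0,\quad b=6u-c .
\end{array}
\]
After a shift of $u$ removing the constant, (\ref{Ermakov}) identifies them with
the Kaup-Kupershmidt and Sawada-Kotera cases of HH3.

\section{Sources obeying ordinary differential equations}
\label{secODE}

We now require the source to solve linear ODEs in $x$, as in (\ref{KdVS}). In
this section $c\neq0$ is arbitrary, and the frequency is a constant of
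integration. Some conservation laws are written with potentials, which count
among the unknowns. This form matters, since without it the reductions would
contain further constants of integration.

\medskip\noindent\textit{The case 1:6:1.}
Consider
\begin{equation}
\left\{
\begin{array}{l}
u_t=(v_1w_1+v_2w_2)_x,\qquad r_t=2v_1v_2,\qquad s_t=2w_1w_2,\\[4pt]
V_{xx}=UV,\qquad
U=\begin{pmatrix}u&r_x\\s_x&u\end{pmatrix},\quad
V=\begin{pmatrix}v_1&v_2\\w_2&w_1\end{pmatrix}.
\end{array}\right.
\tag{A$'$}
\end{equation}
The matrix
$\tilde V=\left(\begin{smallmatrix}w_1&v_2\\w_2&v_1\end{smallmatrix}\right)$
satisfies $\tilde V_{xx}=\tilde VU$, and $U_t=(V\tilde V)_x$. So (A$'$) is a
reduction of the first flow with source of the matrix KdV hierarchy. Its Lax
pair is
\[
\chi_{xx}=(U+\lambda)\chi,\qquad
\chi_t=\frac{1}{2\lambda}V(\tilde V\chi_x-\tilde V_x\chi),\qquad
\chi\in\mathbb{C}^2 .
\]
Indeed, $(\tilde V\chi_x-\tilde V_x\chi)_x=\lambda\tilde V\chi$, so the second
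expression satisfies $(\partial^2-U-\lambda)\chi_t=(V\tilde V)_x\chi=U_t\chi$.

For a travelling wave, put $Q_j^2=-v_jw_j/c$. The first line of (A$'$) gives
\[
u=Q_1^2+Q_2^2-\Omega,\qquad r'=-2v_1v_2/c,\qquad s'=-2w_1w_2/c,
\]
with $\Omega$ constant. The second line then becomes $v_j''=b_jv_j$,
$w_j''=b_jw_j$, with the $b_j$ of the case 1:6:1 and
$\Omega_1=\Omega_2=\Omega$. Hence $J_{b_j}(Q_j^2)=0$, which is (\ref{HH}).
Conversely, given a solution of (\ref{HH}), we factor $-cQ_j^2$ into two
solutions $v_j,w_j$ and find $r,s$ by quadratures. This realises 1:6:1 through
the matrix quartic oscillator, in the spirit of \cite{FWM}.

\medskip\noindent\textit{The case 1:6:8.}
Let $\varphi,\psi$ take values in $\mathbb{C}^2$, let
$A=\mathrm{diag}(1,0,0)$, and consider
\begin{equation}
\left\{
\begin{array}{l}
U_t=RA-A\tilde R,\qquad
U=\begin{pmatrix}u&\varphi^T\\ \psi&0\end{pmatrix},\\[10pt]
R_x=UR+RU^T,\qquad \tilde R_x=-U^T\tilde R-\tilde RU ,
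\end{array}\right.
\tag{B$'$}
\end{equation}
where $R,\tilde R$ are symmetric $3\times3$ matrices. These are sums of squares
of solutions of $y_x=Uy$ and of its adjoint. The system is of sine-Gordon type
on a symmetric space. Such flows on $Sp(n)/U(n)$ were derived geometrically in
\cite{AAD}. Block multiplication shows that (B$'$) is the zero curvature
condition of
\[
L=\begin{pmatrix}U&\lambda A\\ \lambda A&-U^T\end{pmatrix},\qquad
M=\frac1\lambda\begin{pmatrix}0&R\\ \tilde R&0\end{pmatrix}.
\]
Write $R=\left(\begin{smallmatrix}R_0&R_1^T\\R_1&R_2\end{smallmatrix}\right)$,
and likewise $\tilde R$. The equations for $R_2,\tilde R_2$ are
$R_{2,x}=(\psi\psi^T)_t$ and $\tilde R_{2,x}=(\varphi\varphi^T)_t$. We take them
in the potential form
\[
T_x=\psi\psi^T,\quad T_t=R_2,\qquad
\tilde T_x=\varphi\varphi^T,\quad \tilde T_t=\tilde R_2 .
\]

For a travelling wave, divide $R,\tilde R$ by $-c$. The equations with a time
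derivative then give, for some function $\rho$,
\[
R_0=\rho+\tfrac12u',\quad \tilde R_0=\rho-\tfrac12u',\quad
R_1=\psi',\quad \tilde R_1=-\varphi',\quad
R_2=\psi\psi^T,\quad \tilde R_2=\varphi\varphi^T .
\]
With $W=\varphi\cdot\psi$, the remaining equations are
\begin{align*}
\rho'&=uu'+W', &
u''&=4u\rho+2(\varphi\cdot\psi'-\psi\cdot\varphi'),\\
\psi''&=u\psi'+(W+\rho+\tfrac12u')\psi, &
\varphi''&=-u\varphi'+(W+\rho-\tfrac12u')\varphi .
\end{align*}
Thus $\rho=\frac12u^2+W-\Omega$ with $\Omega$ constant. Put
\[
\varphi=e^{-\frac12\int u}\,v,\qquad \psi=e^{\frac12\int u}\,w,\qquad
Q_1=\tfrac12u,\qquad Q_2^2=2W=2\,v\cdot w .
\]
The last two equations become $v''=b_2v$, $w''=b_2w$, with
$b_2=3Q_1^2+Q_2^2-\Omega$. Hence $J_{b_2}(Q_2^2)=0$, and
$\gamma=v\cdot w'-w\cdot v'$ is constant. Since
$\varphi\cdot\psi'-\psi\cdot\varphi'=\gamma+uW$, the equation for $u$ is
\[
Q_1''=(8Q_1^2+3Q_2^2-4\Omega)Q_1+\gamma .
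\]
This is the case 1:6:8.

Conversely, given a solution of that case, let $v_1,v_2$ solve $v''=b_2v$ with
$v_1v_2'-v_2v_1'=1$. There is a constant matrix $C$ with
$\frac12Q_2^2=\sum C_{ij}v_iv_j$, and its skew part is free, so we may impose
$C_{12}-C_{21}=\gamma$. Then $v=(v_1,v_2)$ and $w=Cv$ satisfy
$2\,v\cdot w=Q_2^2$ and $v\cdot w'-w\cdot v'=\gamma$. All the steps above can
now be reversed.

\medskip\noindent\textit{The case 1:12:16.}
For $f,g\in\mathbb{C}^2$, let $f\circ g$ be the traceless matrix
$y\mapsto\frac12(\langle g,y\rangle f+\langle f,y\rangle g)$. The unknowns are
$u$, $\Phi\in\mathbb{C}^2$, a traceless matrix $T$ and the source $v,w$. With
\[
W=\langle\Phi,\Phi_x\rangle,\qquad \sigma=\langle\Phi,\Phi_t\rangle,\qquad
X=vw,\qquad D=X-\sigma,
\]
the system is
\begin{equation}
\left\{
\begin{array}{l}
(u+W)_t=2D_x,\\[3pt]
\Phi_{xxt}=u\Phi_t+D\Phi_x
 +\bigl(\tfrac32D_x-\tfrac12\sigma_x-W_t\bigr)\Phi-T_t\Phi,\\[3pt]
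T_x=\Phi_x\circ\Phi_x+u\,\Phi\circ\Phi,\\[3pt]
v_{xx}=uv,\qquad w_{xx}=uw .
\end{array}\right.
\tag{C$'$}
\end{equation}
Its Lax pair has the space part (C) of (\ref{Laxx}) and the time part
\begin{equation}
\begin{array}{l}
\lambda\chi_t=X\chi_x-\tfrac12X_x\chi+\langle\Phi_t,y\rangle,\\[3pt]
y_t=\lambda^{-1}ny+\chi_x\Phi_t+\chi\,(D\Phi-\Phi_{xt}),
\end{array}
\qquad n=2\,\Phi_{xt}\circ\Phi-D\,\Phi\circ\Phi-T_t .
\label{LaxC}
\end{equation}
To verify this, put
\[
m=\langle\Phi,\Phi_{xt}\rangle=\tfrac12(W_t+\sigma_x),\qquad
h=\tfrac12(3D_x-W_t)=D_x+\tfrac12X_x-m .
\]
Since $n\Phi=-m\Phi-T_t\Phi$, the second equation of (C$'$) says that
\begin{equation}
n\Phi=\Phi_{xxt}-u\Phi_t-D\Phi_x-h\Phi .
\label{n1}
\end{equation}
The first says that $u_t+D_x=2h$. With the third, it gives
\begin{equation}
n_x=2(\Phi_{xxt}-u\Phi_t-D\Phi_x)\circ\Phi-(u_t+D_x)\,\Phi\circ\Phi
=2\,(n\Phi)\circ\Phi .
\label{n2}
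\end{equation}
The matrix $n$ is traceless, so
$\langle\Phi,ny\rangle=-\langle n\Phi,y\rangle$. From
$\eta=\lambda\chi-\langle\Phi,y\rangle$ and (\ref{LaxC}), we then get
\[
\eta_t=D\chi_x+(m-\tfrac12X_x)\chi+\lambda^{-1}\langle n\Phi,y\rangle .
\]
Differentiating (\ref{LaxC}) in $x$, and using $J_uX=0$ and (\ref{n1}), we find
\begin{align*}
(y_t)_x&=\lambda^{-1}\bigl(n_xy-\langle\Phi,y\rangle n\Phi\bigr)
 +(D_x-h)\chi\Phi+D\chi_x\Phi+\eta\Phi_t,\\
(\partial^2-u)\chi_t&=\lambda^{-1}\bigl(D\eta_x+h\eta
 +\langle\Phi_{xxt}-u\Phi_t,y\rangle\bigr)
 =D\chi_x+h\chi+\lambda^{-1}\langle n\Phi,y\rangle .
\end{align*}
By (\ref{n2}) and $D_x-h=m-\frac12X_x$, the first expression equals
$\eta_t\Phi+\eta\Phi_t$. The second equals $\eta_t+u_t\chi$, because
$u_t=2h-D_x=h-m+\frac12X_x$. These are the two compatibility conditions.

For a travelling wave, $\sigma=-cW$ and $T_t\Phi=cW\Phi'$. The first equation of
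(C$'$) integrates, with a constant $k$, to
\[
D=-\tfrac c2(u+W-2k),\qquad\hbox{that is}\qquad vw=-\tfrac c2(u+3W-2k).
\]
The second and the last equations then give
\[
\Phi'''=\bigl(\tfrac32(u+W)-k\bigr)\Phi'+\tfrac34(u-W)'\Phi,\qquad
J_u(u+3W-2k)=0 .
\]
These are exactly the equations for a travelling wave of (C) with speed $k$.
Conversely, from such a wave we recover $v,w$ by factoring an element of the
kernel of $J_u$, and $T$ by a quadrature. By section \ref{secLink}, the
reduction of (C$'$) is therefore the case 1:12:16, with
\[
Q_1^2=-\frac{vw}{4c},\qquad Q_2^2=-W,\qquad \Omega_1=4\Omega_2=-2k .
\]

In (A$'$), (B$'$) and (C$'$), the parameter $\lambda$ is essential by the
argument of section \ref{secLax}, applied to the zero solution. This completes
the proof of the statement made in the introduction.

\section{Conclusion}

Each of the quartic cases 1:6:1, 1:6:8 and 1:12:16, with all its nonpolynomial
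and linear terms, is the travelling wave reduction of a PDE with source
possessing a Lax pair. This holds for both types of source, and it proves the
conjecture of \cite{ZC}. The link found there for one Hamiltonian thus extends
to all seven classical H\'enon-Heiles Hamiltonians.

We have not shown that these systems are the only ones, and we have not used
them to simplify the hyperelliptic formulae of \cite{CMV}, which was the motive
for the conjecture. The construction of their multisoliton solutions from the
Lax pairs given here also remains to be done.

\end{document}
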